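\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithmicx}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\adv}{adv}
\DeclareMathOperator{\Shift}{Shift}
\DeclareMathOperator{\Evict}{Evict}
\DeclareMathOperator{\Batch}{BatchEvict}
\DeclareMathOperator{\Round}{RoundIT}

\begin{document}

\title{Finding weighted independent transversals at the optimal blocksize}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the vertices of a weighted graph of maximum degree $\Delta$ are partitioned into blocks of size $b\ge 2\Delta$, then some \emph{independent transversal} (IT) has at least $1/b$ times the total weight. The bound $2\Delta$ is optimal. The known efficient algorithms for finding such an IT need $b\ge(2+\epsilon)\Delta$ for a constant $\epsilon>0$.

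We give a deterministic algorithm that works for every $\epsilon\in[0,1]$. For $m$ blocks, its runtime is $m^{O(\min\{1/\epsilon,\,\log m\})}$ times a fixed polynomial in the input size. It therefore reaches the exact bound $b=2\Delta$ in quasi-polynomial time, with no loss of weight and no restriction on $\Delta$. We also obtain quasi-polynomial algorithms for hypergraph matching under Haxell's exact condition, and for strong colouring with $3\Delta$ colours.
\end{abstract}

\section{Introduction}\label{intro}

Throughout, $G$ is a graph of maximum degree $\Delta$ on a set $V$ of $n$ vertices, and $\cV$ is a partition of $V$ into $m\ge2$ non-empty \emph{blocks}. The smallest blocksize is $b^{\min}$, and $\cV$ is \emph{$b$-regular} if all blocks have size $b$. The block containing $v$ is $\cV(v)$, and $N(v)$ is the set of neighbours of $v$. For $S\subseteq V$ and $f:V\to\mathbb R$ we put
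\[
\cV(S)=\bigcup_{v\in S}\cV(v),\qquad N(S)=\bigcup_{v\in S}N(v),\qquad f(S)=\sum_{v\in S}f(v).
\]

A \emph{partial independent transversal} (PIT) is an independent set with at most one vertex in each block. It is an \emph{independent transversal} (IT) if it meets every block. Haxell~\cite{Haxell1995,Haxell2001} proved that an IT exists whenever $b^{\min}\ge2\Delta$, and Szab\'o and Tardos~\cite{ST} showed that $2\Delta-1$ is not enough. Aharoni, Berger and Ziv added weights:

\begin{theorem}[\cite{ABZ}]\label{exist}
Suppose $\cV$ is $b$-regular with $b\ge2\Delta$. For every $w:V\to\mathbb R$, some IT has weight at least $w(V)/b$.
\end{theorem}

Haxell's proof is a local search that may take exponentially many steps. Graf and Haxell~\cite{GH}, extending work of Annamalai~\cite{Annamalai}, made it efficient at the cost of some slack. Their result uses the following notions. A set $D$ \emph{dominates} $S$ if $S\subseteq N(D)$. For $\cB\subseteq\cV$, the union of the blocks in $\cB$ is $V(\cB)$. A \emph{star pair} $(X,L)$ consists of two disjoint independent sets, the \emph{centres} $X$ and the \emph{leaves} $L$, such that every leaf is adjacent to exactly one centre and every centre to at least one leaf. It is a \emph{constellation} for $\cB$ if $X\cup L\subseteq V(\cB)$ and $L$ is a PIT of size $|\cB|-1$. Finally, $G$ is \emph{$r$-claw-free} if no neighbourhood $N(v)$ contains a PIT of size $r$.

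\begin{theorem}[\cite{GH}]\label{GHthm}
Fix $r$ and $\epsilon>0$. In an $r$-claw-free graph one can find, in polynomial time, either an IT or sets $\cB\subseteq\cV$ and $D\subseteq V$ such that $D$ dominates $V(\cB)$ and $|D|<(2+\epsilon)(|\cB|-1)$. Apart from fewer than $\epsilon(|\cB|-1)$ vertices, $D$ is the vertex set of a constellation for some $\cB_0\supseteq\cB$.
\end{theorem}

Graf, Harris and Haxell~\cite{GHH} combined this with a degree reduction based on the Lov\'asz Local Lemma (LLL). Their main theorem, later derandomized by Harris~\cite{Harris}, is the following.

\begin{theorem}[\cite{GHH,Harris}]\label{GHHthm}
Fix $\epsilon>0$. If $\cV$ is $b$-regular with $b\ge(2+\epsilon)\Delta$, then an IT of weight at least $w(V)/b$ can be found in polynomial time.
\end{theorem}

The degree of the polynomial is not made explicit. In~\cite{GHH} it comes from running Theorem~\ref{GHthm} on blocks of size about $\epsilon^{-4}$, with slack about $\epsilon^{-8}$. Later algorithms of this type also need slack. These include the hypergraph matching algorithm of Buci\'c, He, Huang and Saranurak~\cite{BHHS} and the reconfiguration algorithm of Hajebi and Haxell~\cite{HH}. For $b=2\Delta$ we know of no earlier general algorithm with runtime $2^{o(m)}\poly(n)$, even without weights.

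Our main theorem removes the need for slack. Numerical inputs are rational, and $s$ denotes the bit length of the input. For $\epsilon\in[0,1]$ we write $T_\epsilon$ for a runtime of the form
\[
T_\epsilon=m^{O(\min\{1/\epsilon,\ \log m\})}\poly(s),
\]
where $1/0=\infty$ and all implied constants are absolute.

\begin{theorem}\label{main}
Let $\epsilon\in[0,1]$, let $\cV$ be $b$-regular with $b\ge(2+\epsilon)\Delta$, and let $w:V\to\mathbb Q$. A deterministic algorithm finds an IT of weight at least $w(V)/b$ in time $T_\epsilon$. In particular, whenever $b\ge2\Delta$, such an IT is found in time $m^{O(\log m)}\poly(s)$.
\end{theorem}

For constant $\epsilon>0$ this recovers Theorem~\ref{GHHthm}, with an exponent linear in $1/\epsilon$. For $\epsilon=0$ it matches Theorem~\ref{exist} in both blocksize and weight. In quasi-polynomial time we can also remove both parameters from Theorem~\ref{GHthm}. The need for the dependence on $r$ was questioned in~\cite[Section 8]{GH}.

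\begin{theorem}\label{dom}
For any $G$ and $\cV$, a deterministic algorithm finds, in time $m^{O(\log m)}\poly(n)$, either
\begin{enumerate}
\item an IT, or
\item a non-empty set $\cB\subseteq\cV$ and a set $D$ dominating $V(\cB)$ with $|D|\le2(|\cB|-1)$, where $D$ is the vertex set of a constellation for some $\cB_0\supseteq\cB$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{main} has three parts, and uses neither the LLL nor any of the theorems quoted above. Section~\ref{sec:evict} gives a recursive procedure $\Evict$, built on Haxell's alternating trees. The algorithms of~\cite{Annamalai,GH} use their slack to make the \emph{size} of the tree grow geometrically from layer to layer. We measure instead the number of leaves minus the number of centres, and we start a new layer only at stars with at least two leaves. This difference grows geometrically even without slack. Letting some steps of an alternating tree cost no depth is an idea of Pol\'a\v cek and Svensson~\cite{PS}, who used it, with slack, for max-min allocation. There the free steps are determined by the item sizes, while here they depend on the current PIT.

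Section~\ref{sec:batch} gives a second procedure, $\Batch$, for $\epsilon>0$. It uses lazy updates in the sense of~\cite{AKS,Annamalai,GH}. The new ingredient is a preliminary stage that makes most of the relevant stars small. This replaces the degree reduction of~\cite{GHH}.

Section~\ref{sec:LP} introduces weights, in the linear programming (LP) setting of~\cite{ABZ,GHH}. The weight reductions of those papers take pseudo-polynomially many steps, and in~\cite{GHH} the error from rounding the weights is paid for with slack. We show that each step can either be taken at full length, as in the Hungarian method~\cite{Kuhn}, or earns a surplus that pays for the rounding. Sections~\ref{sec:restrict} and~\ref{sec:strong} give applications to vertex restrictions and strong colouring.

We do not obtain polynomial time at $\epsilon=0$, and we leave this open. Theorem~\ref{main} does show that the problem is not PLS-hard or PPAD-hard, unless every problem in that class has a quasi-polynomial algorithm. The constants in our exponents have not been optimized.

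\section{Evict}\label{sec:evict}

Fix a set $W\subseteq V$ of vertices that the algorithm may use. Let $M\subseteq W$ be a PIT and let $F\subseteq V$. An \emph{$F$-update} of $M$ is a PIT $M'\subseteq W$ that meets the same blocks as $M$ and satisfies $M'\cap F\subseteq M\cap F$. It is \emph{strict} if $M'\cap F\ne M\cap F$. A sequence of $F$-updates is an $F$-update, and if $F\subseteq F'$ then every $F'$-update is an $F$-update. If $x$ has no neighbour in $M$, then to \emph{insert} $x$ is to replace $M$ by the PIT $(M\setminus\cV(x))\cup\{x\}$.

Let $B$ be a union of blocks. A list $X=(x_1,\dots,x_k)$ of distinct, pairwise non-adjacent vertices is \emph{rooted at $B$} (with respect to $M$) if, for each $i$, either $x_i\in B$ or some $j<i$ has $M\cap N(x_j)\subseteq\cV(x_i)$. We also treat lists as sets. A rooted list stays rooted if the sets $M\cap N(x_j)$ shrink. The following is the usual augmentation along an alternating path.

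\begin{lemma}\label{shift}
Suppose $X$ is rooted at $B$ and some vertex of $X$ has no neighbour in $M$. In polynomial time we can find a PIT $\Shift(M,X,B)\subseteq M\cup X$ that contains a vertex $x\in X\cap B$ and meets the same blocks as $M\cup\{x\}$.
\end{lemma}
\begin{proof}
Let $i$ be least such that $x_i$ has no neighbour in $M$, and insert $x_i$. As $X$ is independent, no set $M\cap N(x_j)$ grows, so $X$ stays rooted. If $x_i\in B$, stop. Otherwise, before the insertion, some $j<i$ had $\emptyset\ne M\cap N(x_j)\subseteq\cV(x_i)$. So $M$ already met $\cV(x_i)$, and the insertion removed the only neighbour of $x_j$ in $M$. We repeat with a smaller value of $i$.
\end{proof}

The procedure $\Evict$ looks for a strict $F$-update. If it fails, it returns a certificate. Let $R=M\cap F$ and let $a\ge0$ be an integer. An \emph{$a$-barrier} for $(F,R)$ is a triple $(X,L,Y)$ such that
\begin{itemize}
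\item[(B1)] $(X,L)$ is a star pair, $X\cup L\subseteq W\setminus(F\cup N(R))$, and $R\cup L$ is a PIT;
\item[(B2)] $R\subseteq Y\subseteq R\cup L$ and $X\subseteq\cV(Y)$;
\item[(B3)] $W\cap\cV(Y)\subseteq F\cup N(R\cup X\cup L)$;
\item[(B4)] $|X|+|L|\le2|Y\setminus R|+a$.
\end{itemize}

\begin{algorithmic}[1]
\Function{Evict}{$M,F,a$}
\State Set $R:=M\cap F$ and let $X$ be the empty list.
\Loop
  \If{$M\cap F\ne R$} \Return $M$ \label{e:done}
  \EndIf
  \If{some vertex of $X$ has no neighbour in $M$} \Return $\Shift(M,X,\cV(R))$ \label{e:shift}
  \EndIf
  \State Set $L:=M\cap N(X)$ and $Y:=R\cup\{y: M\cap N(x)=\{y\}\text{ for some }x\in X\}$. \label{e:def}
  \If{some $v\in W\cap\cV(Y)$ lies outside $F\cup N(R\cup X\cup L)$} append $v$ to $X$ \label{e:grow}
  \ElsIf{$|X|+|L|\le2|Y\setminus R|+a$} \Return $(X,L,Y)$ \label{e:barrier}
  \Else
    \State Call $\Evict(M,\ F\cup N(X),\ a+|L|-|X|)$. \label{e:rec}
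    \If{it returns a triple $(X',L',Y')$} \Return $(X\cup X',\ L\cup L',\ Y')$ \label{e:merge}
    \Else{} replace $M$ by the PIT it returns \label{e:update}
    \EndIf
  \EndIf
\EndLoop
\EndFunction
\end{algorithmic}

\begin{theorem}\label{evict}
If $M\cap F\ne\emptyset$, then $\Evict(M,F,0)$ returns a strict $F$-update of $M$ or a $0$-barrier for $(F,M\cap F)$. Its runtime is $m^{O(\log m)}\poly(n)$.
\end{theorem}

Before proving this, we deduce Theorem~\ref{dom}.

\begin{proof}[Proof of Theorem~\ref{dom} (assuming Theorem~\ref{evict})]
Start with $M=\emptyset$. While $M$ misses some block, temporarily add a new isolated vertex $z$ to that block, and call $\Evict(M\cup\{z\},\{z\},0)$ with $W=V\cup\{z\}$. A strict update is a PIT of $G$ of size $|M|+1$, and we continue with it.

Suppose instead that we get a $0$-barrier $(X,L,Y)$. Let $\cB$ and $\cB_0$ be the sets of blocks meeting $Y$ and $L\cup\{z\}$ respectively, and let $D=X\cup L$. By (B1) and (B2), $(X,L)$ is a constellation for $\cB_0\supseteq\cB$. By (B3), $D$ dominates $V(\cB)$ in $G$. By (B4), $|D|\le2(|Y|-1)=2(|\cB|-1)$.
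\end{proof}

We prove Theorem~\ref{evict} in two steps, correctness first and then the depth of the recursion.

\begin{lemma}\label{correct}
Let $R=M\cap F\neq\emptyset$ and $a\ge0$. Then $\Evict(M,F,a)$ terminates after executing line~\ref{e:rec} at most $m^2$ times, not counting executions inside recursive calls. It returns a strict $F$-update of $M$ or an $a$-barrier for $(F,R)$.
\end{lemma}
\begin{proof}
We use downward induction on $|R|\le m$. We claim that at the start of each iteration:
\begin{itemize}
\item[(i)] $M$ is an $F$-update of the input;
\item[(ii)] $X\subseteq W\setminus(F\cup N(R))$, and $X$ is rooted at $\cV(R)$;
\item[(iii)] the sets $M\cap N(x)$, for $x\in X$, are pairwise disjoint.
\end{itemize}
These hold initially. Suppose they hold in an iteration that reaches line~\ref{e:def}. Then $M\cap F=R$ and every $x\in X$ has a neighbour in $M$, so $(X,L)$ is a star pair. By (ii), $L$ is disjoint from $R$, and hence from $F$. It is disjoint from $N(R)$ because $M$ is independent. This gives (B1), and (B2) follows because $X$ is rooted.

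A vertex $v$ appended at line~\ref{e:grow} lies outside $N(X\cup L)$. So it is not in $X$, it is not adjacent to $X$, and it shares no neighbour in $M$ with a vertex of $X$. As $v\in\cV(Y)$, the list stays rooted. Thus (i)--(iii) persist.

At line~\ref{e:rec} we have $X\ne\emptyset$, since the test at line~\ref{e:barrier} failed. Put $F'=F\cup N(X)$. Then $R'=M\cap F'=R\cup L$ is larger than $R$, and $|L|\ge|X|$, so the induction hypothesis applies. If the call returns a PIT, this is a strict $F'$-update. So $M\cap F$ and the sets $M\cap N(x)$ can only shrink, and (i)--(iii) persist.

A vertex is appended only when $|X|\le|L|<m$, so $X$ takes at most $m$ non-empty values. While $X$ is unchanged, the values of $|M\cap F'|$ at successive calls are strictly decreasing and lie in $\{1,\dots,m\}$. This proves termination and the bound $m^2$.

It remains to check the output. Line~\ref{e:done} returns a strict $F$-update by (i). So does line~\ref{e:shift}: by Lemma~\ref{shift} it adds only vertices of $X\subseteq W\setminus F$, and one of them displaces a vertex of $R$. At line~\ref{e:barrier}, conditions (B3) and (B4) have just been tested.

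Now consider line~\ref{e:merge}. By (B1) for the recursive call, $X'\cup L'$ avoids $F\cup N(X)\cup N(R\cup L)$, and this set contains $X\cup L$. So the two star pairs are disjoint and have no edges between them. Conditions (B1)--(B3) for the merged triple follow. For (B4), note that $|Y'\setminus R'|=|Y'\setminus R|-|L|$. Therefore
\[
|X|+|L|+|X'|+|L'|\le|X|+|L|+2\bigl(|Y'\setminus R|-|L|\bigr)+\bigl(a+|L|-|X|\bigr)=2|Y'\setminus R|+a.\qedhere
\]
\end{proof}

\begin{lemma}\label{depth}
If $M\cap F\ne\emptyset$, the recursion started by $\Evict(M,F,0)$ has depth at most $\log_{4/3}m$.
\end{lemma}
\begin{proof}
Consider an execution of line~\ref{e:rec}. Write $d_x=|M\cap N(x)|\ge1$ for $x\in X$, and $a'=a+|L|-|X|$. Exactly $|Y\setminus R|$ centres have $d_x=1$. The test at line~\ref{e:barrier} failed, and $d+1\le3(d-1)$ for $d\ge2$. Hence
\[
a+1\le|X|+|L|-2|Y\setminus R|=\sum_{x:\,d_x\ge2}(d_x+1)\le3\sum_{x\in X}(d_x-1)=3(a'-a).
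\]
So $a'+1\ge\frac43(a+1)$. On the other hand, $a'-a\le|L|=|R'|-|R|$, where $R'=R\cup L$. The inequality $a+1\le|R|$ holds in the initial call, so it holds in every call. At depth $d$ we thus have $(4/3)^d\le a+1\le m$.
\end{proof}

By Lemmas~\ref{correct} and~\ref{depth} there are $m^{O(\log m)}$ calls in total. Each does $\poly(n)$ work of its own. This proves Theorem~\ref{evict}.

\subsection{Hypergraph Matchings}

Let $r\ge2$, and let $H$ be a hypergraph on the disjoint union $A\cup B$ whose edges each have one vertex in $A$ and at most $r-1$ in $B$. \emph{Haxell's condition}~\cite{Haxell1995} requires that, for each non-empty $S\subseteq A$, no set of at most $(2r-3)(|S|-1)$ vertices of $B$ meets all the edges that meet $S$. Annamalai~\cite{Annamalai} finds a matching covering $A$ in polynomial time when $2r-3$ is replaced by $2r-3+\epsilon$, for fixed $r$ and $\epsilon>0$. The reduction to ITs used in~\cite{GH} now handles the exact condition, with $r$ part of the input.

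\begin{corollary}
Under Haxell's condition, a matching of $H$ covering $A$ can be found in time $|A|^{O(\log|A|)}\poly(s)$.
\end{corollary}
\begin{proof}
The condition puts each vertex of $A$ in some edge, so we may assume $|A|\ge2$. Let $G$ have the edges of $H$ as vertices, two being adjacent if they meet in $B$. Group them into blocks by their vertex in $A$. An IT is then the required matching.

Suppose Theorem~\ref{dom} returns $\cB$ and a constellation $(X,L)$, and let $C$ be the set of vertices of $B$ in the edges of $X\cup L$. Then $C$ meets every edge in $V(\cB)$. Each leaf shares a vertex of $B$ with its centre, and $|X|\le|L|$. Hence
\[
|C|\le(r-1)|X|+(r-2)|L|\le(r-\tfrac32)(|X|+|L|)\le(2r-3)(|\cB|-1),
\]
contrary to the condition.
\end{proof}

\section{BatchEvict}\label{sec:batch}

Following~\cite{ABZ,GHH}, let $\cP_{G,\delta}$ be the set of vectors $\gamma\in\mathbb R_{\ge0}^V$ with $\gamma(U)=1$ for every block $U$ and $\gamma(N(v))\le\delta$ for every vertex $v$. In this section and the next, we fix $\epsilon\in[0,1]$ and a rational $\gamma\in\cP_{G,1/(2+\epsilon)}$. We put $\mu=(2+\epsilon)\gamma$, so that
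\begin{equation}\label{mu}
\mu(N(v))\le1\quad\text{for all }v\in V,\qquad\mu(U)\le3\quad\text{for all }U\in\cV.
\end{equation}

As before, a set $W\subseteq V$ is given. For a PIT $Y\subseteq W$, define $Q(Y)=(W\cap\cV(Y))\setminus N(Y)$. We call $Y$ an \emph{obstruction} if
\[
\mu(Q(Y))\le(1+\epsilon)|Y|-\tfrac12.
\]
The \emph{excess} of a PIT $M$ on a set $F$ is $\ex(M,F)=(1+\epsilon)|M\cap F|-\mu(F)$. It is at most $2m$.

For the rest of this section assume $\epsilon>0$, and let $\beta=\epsilon/500$. The following procedure takes a PIT $M\subseteq W$ and a set $F$ with $\ex(M,F)\ge1$.

\begin{algorithmic}[1]
\Function{BatchEvict}{$M,F$}
\State Set $R:=M\cap F$, $e:=\ex(M,F)$ and $A:=Q(R)\setminus F$.
\If{$\mu(A)\le e/2$} \Return the obstruction $R$ \label{b:obs}
\EndIf
\State Set $\nu(v):=\frac{e}{2\mu(A)}\mu(v)$ for $v\in A$, and $\nu(v):=0$ otherwise.
\For{$j=1,\dots,\lceil\log_2m\rceil$}
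  \State Set $H_j:=\{u\in V\setminus F:\nu(N(u))>4^{-j}\}$.
  \While{$|M\cap H_j|>\mu(H_j)+2^je$}
    \State $M:=\Batch(M,F\cup H_j)$ \label{b:rec1}
  \EndWhile
\EndFor
\State Set $A':=\{v\in A:|M\cap N(v)|\le20\}$.
\State Greedily choose a maximal PIT $X\subseteq A'$ with pairwise disjoint sets $M\cap N(x)$, $x\in X$. \label{b:X}
\While{fewer than $\beta e$ vertices of $X$ have no neighbour in $M$}
  \State $M:=\Batch(M,F\cup N(X))$ \label{b:rec2}
\EndWhile
\State Insert every vertex of $X$ that has no neighbour in $M$, and \Return $M$. \label{b:ins}
\EndFunction
\end{algorithmic}

Two stopping rules apply after each recursive call. If it returns an obstruction, we return that obstruction at once. If it leaves $|M\cap F|\le|R|-\beta e$, we return $M$ at once.

\begin{theorem}\label{batch}
Let $e=\ex(M,F)\ge1$. Then $\Batch(M,F)$ returns an obstruction, or an $F$-update $M'$ of $M$ with $|M'\cap F|\le|M\cap F|-\beta e$. Its runtime is $m^{O(1/\epsilon)}\poly(s)$.
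\end{theorem}

The next two propositions concern a single call. They assume that the recursive calls it has completed so far gave outputs as described in Theorem~\ref{batch}. In particular, $M\cap F\subseteq R$ throughout.

\begin{proposition}\label{bigX}
The set chosen at line~\ref{b:X} has $|X|\ge e/96$.
\end{proposition}
\begin{proof}
Note that $\nu\le\mu$ and $\nu(A)=e/2$. Define $H_j$ by the same formula for all $j\ge1$. We have $H_1\subseteq H_2\subseteq\cdots$, so calls made for one value of $j$ cannot enlarge $M\cap H_i$ for $i\le j$. Hence at line~\ref{b:X},
\[
|M\cap H_j|\le\mu(H_j)+2^je\qquad\text{for all }j\ge1,
\]
the inequality being trivial when $2^j\ge m$.

For $t\in[0,1]$, the sum of $3\cdot4^{-j}$ over all $j\ge1$ with $4^{-j}<t$ lies between $t$ and $4t$. We apply this with $t=\nu(N(u))$. Vertices of $M\cap F\subseteq R$ have no neighbours in $A$, so
\begin{align*}
\sum_{v\in A}\nu(v)|M\cap N(v)|&=\sum_{u\in M\setminus F}\nu(N(u))\le\sum_{j\ge1}3\cdot4^{-j}\bigl(\mu(H_j)+2^je\bigr)\\
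&\le4\sum_{u\in V}\mu(u)\nu(N(u))+3e=4\sum_{v\in A}\nu(v)\mu(N(v))+3e\le5e.
\end{align*}
It follows that $\nu(A\setminus A')\le e/4$, and so $\nu(A')\ge e/4$.

By the maximality of $X$, we have $A'\subseteq\cV(X)\cup N(X)\cup N(M\cap N(X))$. So Eq.~(\ref{mu}) gives $e/4\le\mu(A')\le(3+1+20)|X|$.
\end{proof}

\begin{proposition}\label{growth}
A recursive call at line~\ref{b:rec1} has excess at least $2^je$. A recursive call at line~\ref{b:rec2} has excess at least $(1+\beta)e$.
\end{proposition}
\begin{proof}
By the second stopping rule, $|M\cap F|>|R|-\beta e$ whenever a call is made. At that moment $\ex(M,F)\ge(1-2\beta)e\ge0$. At line~\ref{b:rec1} the sets $F$ and $H_j$ are disjoint, so
\[
\ex(M,F\cup H_j)\ge|M\cap H_j|-\mu(H_j)\ge2^je.
\]

The sets $M\cap N(x)$, for $x\in X$, only shrink after line~\ref{b:X}, so they stay disjoint. They avoid $F$, since $M\cap F\subseteq R$ and $X\cap N(R)=\emptyset$. At line~\ref{b:rec2}, at least $|X|-\beta e$ of them are non-empty. Hence
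\[
\ex(M,F\cup N(X))\ge(1-2\beta)e+(1+\epsilon)(|X|-\beta e)-|X|\ge(1-4\beta)e+\epsilon|X|.
\]
By Proposition~\ref{bigX}, $\epsilon|X|\ge5\beta e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{batch}]
Let $p=\lceil3/\beta\rceil$, so that $(1+\beta)^p\ge8$, and let $c(e)=(2m/e)^p\ge1$. We show that the output is correct and that there are at most $c(e)$ calls in total, including the initial one. We use induction on $\lfloor\log_{1+\beta}(2m/e)\rfloor$. By Proposition~\ref{growth}, the induction hypothesis applies to each recursive call in turn. Each while loop calls the procedure on a fixed set $F'$, and each of these calls reduces $|M\cap F'|$ or returns an obstruction. So the loops terminate.

At line~\ref{b:obs} we have $\mu(Q(R))\le\mu(F)+e/2=(1+\epsilon)|R|-e/2$, so $R$ is an obstruction. The stopping rules give correct outputs. Line~\ref{b:ins} inserts at least $\beta e$ pairwise non-adjacent vertices of $W\setminus F$, lying in distinct blocks that meet $R$. The result is an $F$-update that omits at least $\beta e$ vertices of $R$.

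If consecutive calls in one while loop have excesses $e'$ and then $e''$, we have $e''\le(1-\beta)e'$, and so $c(e')\le c(e'')/8$. The loop therefore generates at most $\frac87c(e^*)$ calls in total, where $e^*$ is the excess of its last call. By Proposition~\ref{growth}, all the loops together generate at most
\[
\frac87\Bigl(\frac18+\sum_{j\ge1}8^{-j}\Bigr)c(e)<\frac{c(e)}2
\]
calls. If any recursive call is made, then $c(e)\ge8$, and the total is at most $1+c(e)/2\le c(e)$. Finally, $c(e)\le(2m)^p=m^{O(1/\epsilon)}$, and each call accounts for $\poly(s)$ work.
\end{proof}

\section{Rounding the LP for Weighted ITs}\label{sec:LP}

We now prove the following LP version of Theorem~\ref{main}. We write $\gamma\cdot w=\sum_v\gamma(v)w(v)$.

\begin{theorem}\label{LP}
Given $\epsilon\in[0,1]$, a vector $\gamma\in\cP_{G,1/(2+\epsilon)}$ and $w:V\to\mathbb Q$, a deterministic algorithm finds an IT of weight at least $\gamma\cdot w$ in time $T_\epsilon$.
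\end{theorem}

The previous two sections are used only through the next lemma.

\begin{lemma}\label{oracle}
Let $M\subseteq W$ be a PIT and let $C\subseteq V$ satisfy $|M\cap N(C)|>|C|$. In time $T_\epsilon$ we can find a strict $N(C)$-update of $M$ or an obstruction.
\end{lemma}
\begin{proof}
Let $R=M\cap N(C)$. By Eq.~(\ref{mu}), $\ex(M,N(C))\ge|R|-|C|\ge1$. If $1/\epsilon\le\log m$, apply Theorem~\ref{batch}. Otherwise apply Theorem~\ref{evict} with $F=N(C)$, and suppose it gives a $0$-barrier $(X,L,Y)$. Then $Y\subseteq W$ is a PIT, and (B3) gives $Q(Y)\subseteq N(C\cup X\cup(L\setminus Y))$. By Eq.~(\ref{mu}) and (B4),
\[
\mu(Q(Y))\le|C|+|X|+|L|-|Y\setminus R|\le|C|+|Y\setminus R|\le|Y|-1.
\]
So $Y$ is an obstruction.
\end{proof}

After clearing denominators we may assume that $w$ is integer-valued. Let $w^{\max}(U)$ be the largest weight in block $U$. A vertex is \emph{tight} if it attains the maximum in its block, and $W(w)$ is the set of tight vertices. We use the potential of~\cite{GHH}, rescaled, and the \emph{advantage} of an IT $I$:
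\[
\Phi(w)=\sum_{U\in\cV}w^{\max}(U)-\gamma\cdot w\ \ge0,\qquad\adv_w(I)=w(I)-\gamma\cdot w.
\]
An IT inside $W(w)$ has advantage $\Phi(w)\ge0$. The algorithm changes the weights until it finds such an IT, and then undoes the changes. For this it uses the exchange argument of~\cite{ABZ,GHH} in the following form.

\begin{lemma}\label{lift}
Let $w'=w-tf$, where $t\ge0$. Let $Y\subseteq W(w')$ be a PIT such that $f(u)\ge|(N(u)\cup\{u\})\cap Y|$ for all $u\in V$. From any IT $I'$ we can compute, in polynomial time, an IT $I$ with
\[
\adv_w(I)\ge\adv_{w'}(I')+t\bigl(|Y|-\gamma\cdot f\bigr).
\]
\end{lemma}
\begin{proof}
Start with $I=I'$. While some $y\in Y\setminus I$ has no neighbour in $I$, insert it. This increases $|I\cap Y|$, as $Y$ is a PIT. It does not decrease $w'(I)$, as $y$ is tight for $w'$. At the end each vertex of $Y$ lies in $I$ or has a neighbour in $I$, so $f(I)\ge|Y|$. Now use $\adv_w(I)=\adv_{w'}(I)+t(f(I)-\gamma\cdot f)$.
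\end{proof}

The algorithm is as follows.

\begin{algorithmic}[1]
\Function{RoundIT}{$w$}
\For{rounds $k=1,2,\dots$}
  \State Set $M:=\emptyset$.
  \ForAll{blocks $U$}
    \State Let $X$ be the empty list.
    \While{$M\cap U=\emptyset$} \label{r:while}
      \State Set $L:=M\cap N(X)$.
      \If{some vertex of $X$ has no neighbour in $M$} $M:=\Shift(M,X,U)$ \label{r:shift}
      \ElsIf{$|L|=|X|$}
        \State Choose $v\in(U\cup\cV(L))\setminus N(X\cup L)$ to minimize $t=w^{\max}(\cV(v))-w(v)$. \label{r:v}
        \State Subtract $t\,|N(u)\cap(X\cup L)|$ from each $w(u)$, and then append $v$ to $X$. \label{r:long}
      \Else
        \State Apply Lemma~\ref{oracle} to $M$, with $C=X$ and $W=W(w)$. \label{r:oracle}
        \If{it returns an update $M'$} $M:=M'$
        \Else{} (it returns an obstruction $Y$)
          \State Subtract $|N(u)\cap Y|+\mathbf 1_{Q(Y)}(u)$ from each $w(u)$. \label{r:unit}
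          \If{$6m$ divides $k$} replace each $w(u)$ by $\lfloor w(u)/2\rfloor$ \label{r:half}
          \EndIf
          \State Go to the next round.
        \EndIf
      \EndIf
    \EndWhile
  \EndFor
  \State Starting from $M$, apply Lemma~\ref{lift} to all executions of lines~\ref{r:long} and~\ref{r:unit}, in reverse order. \label{r:lift}
  \State \Return the resulting IT.
\EndFor
\EndFunction
\end{algorithmic}

The weights remain integers throughout. We say that a change from $w$ to $w'$ \emph{gains $g$} if Lemma~\ref{lift} applies to it with $t(|Y|-\gamma\cdot f)\ge g$.

\begin{proposition}\label{round}
Each round is well defined and makes $O(m^3)$ iterations of the loop at line~\ref{r:while}. It ends with an obstruction, or with an IT $M\subseteq W(w)$. Each execution of line~\ref{r:long} gains $0$ and reduces $\Phi$ by at least $t$.
\end{proposition}
\begin{proof}
While block $U$ is being processed we maintain the following. The PIT $M$ meets exactly the earlier blocks, $X$ is rooted at $U$, the sets $M\cap N(x)$ for $x\in X$ are pairwise disjoint, and $M\cup X\subseteq W(w)$.

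If line~\ref{r:shift} applies, Lemma~\ref{shift} gives a PIT of tight vertices that also meets $U$. Otherwise $|L|\ge|X|$. If $|L|>|X|$, then Lemma~\ref{oracle} applies, and an $N(X)$-update preserves all the properties above.

Suppose $|L|=|X|$. Then $X\cup L$ induces a perfect matching. The set $B=U\cup\cV(L)$ is a union of $|L|+1$ blocks, and it contains $X$ because $X$ is rooted. Let $f(u)=|N(u)\cap(X\cup L)|$. Every neighbourhood has $\gamma$-mass at most $1/2$, so
\[
\gamma(N(X\cup L))\le\gamma\cdot f\le|L|<\gamma(B).
\]
Hence the vertex $v$ at line~\ref{r:v} exists. Let $w'=w-tf$. Every $u\in B$ satisfies
\[
w'(u)\le w^{\max}(\cV(u))-t.
\]
This is clear if $f(u)\ge1$, and otherwise it follows from the choice of $t$. Equality holds on $X\cup L$, where $f=1$, and at $v$. So these vertices are tight for $w'$. The vertices of $M\setminus L$ have $f=0$, so they remain tight. As $v\in B\setminus N(X\cup L)$, appending $v$ keeps $X$ rooted and keeps the sets $M\cap N(x)$ disjoint.

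Lemma~\ref{lift} applies with $Y=L$, and $\gamma\cdot f\le|L|$, so the step gains $0$. Also $\Phi(w')\le\Phi(w)-t(|L|+1)+t|L|=\Phi(w)-t$.

For each block at most $m$ vertices are appended, since $|X|=|L|<m$ at line~\ref{r:v}. For each value of $X$ there are at most $m$ updates, since each reduces $|L|$. This gives $O(m^3)$ iterations per round.
\end{proof}

\begin{proposition}\label{unit}
Each execution of line~\ref{r:unit} gains $1/6$ and reduces $\Phi$ by at least $1/6$.
\end{proposition}
\begin{proof}
Let $f(u)=|N(u)\cap Y|+\mathbf 1_{Q(Y)}(u)$ and $w'=w-f$. We have $f=1$ on $Y$, since $Y$ is independent and $Y\subseteq Q(Y)$. Every tight vertex of $\cV(Y)$ has $f\ge1$. By integrality, every other vertex of $\cV(Y)$ is already at least $1$ below the maximum of its block. So the maximum drops by exactly $1$ in each of the $|Y|$ blocks meeting $Y$, and $Y\subseteq W(w')$. Thus Lemma~\ref{lift} applies with $t=1$, and $\Phi(w')\le\Phi(w)-(|Y|-\gamma\cdot f)$. Since $Y$ is an obstruction,
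\[
\gamma\cdot f\le\frac{|Y|+\mu(Q(Y))}{2+\epsilon}\le|Y|-\frac1{2(2+\epsilon)}\le|Y|-\frac16.\qedhere
\]
\end{proof}

We can now show that these gains pay for the rounding at line~\ref{r:half}.

\begin{proof}[Proof of Theorem~\ref{LP}]
If $w'=\lfloor w/2\rfloor$, then $w-2w'$ takes values in $\{0,1\}$. As $\gamma(V)=m$, every IT $I$ satisfies
\begin{equation}\label{half}
\adv_w(I)\ge2\adv_{w'}(I)-m,\qquad\text{and also}\qquad2\Phi(w')\le\Phi(w)+m.
\end{equation}

Group the rounds into \emph{phases} of $6m$ rounds. Every phase but the last is \emph{complete}, meaning that it executes line~\ref{r:unit} exactly $6m$ times and then halves the weights. Let $w_0$ be the input, and let $w_i$ be the weight function after $i$ complete phases.

By Propositions~\ref{round} and~\ref{unit}, a complete phase reduces $\Phi$ by at least $m$ before the halving. Since $\Phi\ge0$, this requires $\Phi(w_i)\ge m$. By Eq.~(\ref{half}) it also gives $\Phi(w_{i+1})\le\Phi(w_i)/2$. So there are $O(\log(2+\Phi(w_0)))\le\poly(s)$ phases, and Lemma~\ref{oracle} is used $\poly(s)$ times. Within a phase, the values $t$ at line~\ref{r:v} sum to at most $\Phi(w_0)$. So the subtractions of one phase change each weight by at most $2m(\Phi(w_0)+6m)$, and all numbers have $\poly(s)$ bits. The runtime is therefore $T_\epsilon$.

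The last round finds an IT of tight vertices, whose advantage for the final weights is non-negative. Line~\ref{r:lift} then produces an IT $I_i$ for each $w_i$, leaving the IT unchanged at the halving steps. The last phase has no halving and all its steps gain at least $0$, so $\adv_{w_i}(I_i)\ge0$ for the largest $i$. The steps of a complete phase gain at least $m$ in total, so Eq.~(\ref{half}) gives
\[
\adv_{w_i}(I_i)\ge m+\bigl(2\adv_{w_{i+1}}(I_{i+1})-m\bigr)=2\adv_{w_{i+1}}(I_{i+1}).
\]
Hence the output $I_0$ has $\adv_{w_0}(I_0)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{LP} to the constant vector $\gamma=1/b$. It lies in $\cP_{G,1/(2+\epsilon)}$ because $\Delta/b\le1/(2+\epsilon)$, and $\gamma\cdot w=w(V)/b$.
\end{proof}

\subsection{Weighted PITs}

Let $\tau^*_{G,w,\delta}$ be the maximum of $\gamma\cdot w$ over the relaxation of $\cP_{G,\delta}$ in which the block constraints read $\gamma(U)\le1$. Aharoni, Berger and Ziv~\cite[Theorem 10]{ABZ} proved that some PIT has weight at least $\tau^*_{G,w,1/2}$. The algorithmic version in~\cite{GHH} covers fixed $\delta<1/2$. The same reduction now covers $\delta=1/2$ as well.

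\begin{corollary}
For $\epsilon\in[0,1]$ and $w:V\to\mathbb Q$, a PIT of weight at least $\tau^*_{G,w,1/(2+\epsilon)}$ can be found in time $T_\epsilon$.
\end{corollary}
\begin{proof}
Compute an optimal $\gamma$ by linear programming. Add to each block $U$ an isolated vertex with weight $0$ and $\gamma$-value $1-\gamma(U)$. Apply Theorem~\ref{LP}, and delete the added vertices from its output.
\end{proof}

\section{Avoiding and Including Given Vertices}\label{sec:restrict}

As observed in~\cite{GHH}, weights can be used to keep vertices out of an IT or to force them in. The following statements were obtained there for fixed $\epsilon>0$.

\begin{corollary}\label{restrict}
Let $\epsilon\in[0,1]$ and $b^{\min}\ge(2+\epsilon)\Delta$. In time $T_\epsilon$ we can find
\begin{enumerate}
\item an IT disjoint from any given set $S$ with $|S|<b^{\min}$;
\item an IT containing any given vertex $v$.
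\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{LP} with $\gamma(u)=1/|\cV(u)|$. For the first claim take $w=-\mathbf 1_S$. Then $\gamma\cdot w>-1$, so the IT has weight $0$. For the second take $w=\mathbf 1_{\{v\}}$. Then $\gamma\cdot w>0$, so the IT has weight $1$.
\end{proof}

\section{Strong Colouring}\label{sec:strong}

A \emph{strong $b$-colouring} with respect to a $b$-regular partition is a partition of $V$ into $b$ ITs. The argument of~\cite{ABZ} shows that one exists when $b\ge3\Delta$. Polynomial-time algorithms are known for $b\ge(3+\epsilon)\Delta$ with fixed $\epsilon>0$~\cite{GHH,Harris}. Corollary~\ref{restrict} lets us run the argument of~\cite{ABZ} with no loss.

\begin{corollary}
Let $\epsilon\in[0,1]$ and let $\cV$ be $b$-regular with $b\ge(3+\epsilon)\Delta$. A strong $b$-colouring can be found deterministically in time $T_\epsilon$. In particular, for $b\ge3\Delta$ the runtime is $m^{O(\log m)}\poly(n)$.
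\end{corollary}
\begin{proof}
We maintain a partial colouring with $b$ colours in which each colour class is a PIT. Let $v$ be an uncoloured vertex, and let $\alpha$ be a colour missing from $\cV(v)$. In each block $U$ that has a vertex $x_U$ of colour $\alpha$, discard the vertices whose colour occurs on $N(x_U)$. At most $\Delta$ vertices are discarded from each block. So Corollary~\ref{restrict} gives an IT $\{y_U:U\in\cV\}$ of the remaining graph that contains $v$, where $y_U\in U$.

Give every $y_U$ the colour $\alpha$. If $x_U$ exists and differs from $y_U$, give it the old colour of $y_U$, or uncolour it if $y_U$ had none. The class of $\alpha$ is now an IT. The vertices joining any other class are pairwise non-adjacent, since they all had colour $\alpha$. By the discarding rule they have no neighbour in the old class, and each replaces the member of that class in its own block. So every class is still a PIT.

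No block has fewer coloured vertices than before, and $\cV(v)$ has one more. After at most $n$ repetitions the colouring is complete.
\end{proof}

\end{document}
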